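\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tG}{\tilde G}
\newcommand{\tP}{\tilde P}
\newcommand{\tM}{\tilde M}
\newcommand{\lM}{\underline{M}}
\newcommand{\uM}{\overline{M}}

\title{A short proof of the Martin representation and the Relative Fatou Theorem for $\Delta^{\alpha/2}+b\cdot\nabla$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graczyk, Jakubowski and Luks obtained the Martin representation and the Relative Fatou Theorem for $\Delta^{\alpha/2}+b\cdot\nabla$, $1<\alpha<2$, on bounded $\mathcal C^{1,1}$ open sets. We derive both theorems, and the existence of the Martin kernel, directly from the two-sided estimate of the Green function.
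\end{abstract}

\section{Introduction and Preliminaries}

A non-local operator may have non-negative harmonic functions on an open set which vanish on its whole complement. They are called singular, and one expects to describe them by measures on the boundary. For
$$
L=\Delta^{\alpha/2}+b\cdot\nabla,\qquad 1<\alpha<2,
$$
and bounded $\mathcal C^{1,1}$ open sets, P.~Graczyk, T.~Jakubowski and T.~Luks \cite[Theorems 13 and 23]{GJL} proved that:

\medskip
(i) the non-negative singular $L$-harmonic functions correspond bijectively, through the Martin kernel, to the finite measures on the boundary;

(ii) the quotient of two such functions tends non-tangentially, almost everywhere, to the Radon--Nikodym derivative of their measures.

\medskip\noindent
The aim of this note is a shorter proof of (i) and (ii), under the same hypotheses.

For $b=0$, statement (i) is due to Bogdan \cite{B} and to Chen and Song \cite{CS}; see \cite{BKK} for arbitrary open sets. Statement (ii) was studied in that case in \cite{BD,MR,Kim}. The proof in \cite{GJL} carries these results over to $L$ by perturbation formulas. Besides the theory for $b=0$, it needs gradient estimates, a version of the Green function estimate which is uniform along an exhaustion of the set, and a dyadic covering argument for uniform integrability against $|b|$. For other processes the usual route passes through a dual process, a boundary Harnack principle for it, a reduction of oscillation, and the general Martin theory of \cite{KW}. See \cite{JK} for jump processes and \cite{KS} for diffusions with drift.

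We use none of these tools. Our starting point is the same as in \cite{GJL}, namely the Green function estimate of Bogdan and Jakubowski \cite{BJ}, who left the Martin representation as a further problem. Once the facts quoted below are granted, $b$ does not appear again. In particular, we neither need nor reprove the perturbation formulas of \cite{GJL}.

\medskip
We assume that $d\ge2$, $1<\alpha<2$, and that $b:\RR^d\to\RR^d$ belongs to the Kato class $\mathcal K_d^{\alpha-1}$, that is,
$$
\lim_{\varepsilon\to0}\ \sup_{x\in\RR^d}\int_{|x-z|<\varepsilon}|b(z)|\,|x-z|^{\alpha-1-d}\,dz=0 .
$$
Let $X$ be the Feller process generated by $L$, see \cite{BJ0} and \cite[Proposition 2.3]{CKS}. Like every Feller process, it is strong Markov and quasi-left-continuous. For a bounded open set $U$ we put $\delta_U(x)=\dist(x,U^c)$, $\tau_U=\inf\{t\ge0:X_t\notin U\}$ and
$$
\tG_Uf(x)=\EE^x\int_0^{\tau_U}f(X_t)\,dt=\int\tG_U(x,y)f(y)\,dy,\qquad
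\tP_Uf(x)=\EE^xf(X_{\tau_U}).
$$
Here $\tG_U(x,y)$ is the Green function of $L$ defined in \cite{BJ}. We write $f\approx g$ when $C^{-1}g\le f\le Cg$ for some constant $C$, and $U\Subset V$ when $\overline U$ is a compact subset of $V$. All functions and measures are Borel, and measures are non-negative.

Fix a bounded $\mathcal C^{1,1}$ open set $D$, not necessarily connected, and a point $x_0\in D$. A function $u:\RR^d\to[0,\infty)$ is \emph{singular $L$-harmonic} on $D$ if $u=0$ on $D^c$ and $u=\tP_Uu$ for every open $U\Subset D$. We denote the set of these functions by $\HH$. The \emph{$L$-Martin kernel} is
\begin{equation}\label{eq:defM}
\tM_D(x,Q)=\lim_{D\ni y\to Q}\frac{\tG_D(x,y)}{\tG_D(x_0,y)},\qquad x\in D,\ Q\in\partial D,
\end{equation}
extended by $0$ to $x\notin D$. The existence of this limit is part of what has to be proved.

We quote the following facts, valid for each bounded $\mathcal C^{1,1}$ open set $U$. The constants are allowed to depend on $U$ in any way.

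\medskip\noindent
{\bf Green function estimate} (\cite[Theorem 1 and (25)]{BJ}, also \cite[Corollary 1.4]{CKS}).
{\it The function $\tG_U$ vanishes outside $U\times U$, and for $x,y\in U$,}
\begin{equation}\label{eq:G}
\tG_U(x,y)\approx|x-y|^{\alpha-d}\,
\frac{\delta_U(x)^{\alpha/2}\delta_U(y)^{\alpha/2}}{\big(\delta_U(x)\vee|x-y|\vee\delta_U(y)\big)^{\alpha}} .
\end{equation}

\noindent
{\bf Ikeda--Watanabe formula} (\cite[Lemmas 6 and 14]{BJ}).
{\it If $X$ starts at $x\in U$, then the law of $X_{\tau_U}$ has a density, which vanishes on $\overline U$ and equals}
\begin{equation}\label{eq:IW}
\tP_U(x,z)=c_{d,\alpha}\int_U\frac{\tG_U(x,y)}{|y-z|^{d+\alpha}}\,dy,\qquad z\notin\overline U .
\end{equation}

\noindent
From \eqref{eq:IW} we retain only that the density exists and is bounded outside every neighbourhood of $\overline U$. We also use the strong Markov property in the form given at the end of \cite[Section 2]{BJ}: for $U\subset D$,
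\begin{equation}\label{eq:SM}
\tG_D(x,y)=\tG_U(x,y)+\EE^x\tG_D(X_{\tau_U},y),\qquad x\in U,\ y\in D .
\end{equation}

The idea of the proof is to represent harmonic functions \emph{before} the limit \eqref{eq:defM} is known to exist. In Section~\ref{sec:prep} we enclose every $u\in\HH$ between the integrals of the lower and the upper limit in \eqref{eq:defM}, taken against a single measure (Lemma~\ref{lem:sandwich}). In Section~\ref{sec:Martin} we apply this to a difference of two subsequential limits and find that they coincide (Theorem~\ref{th:kernel}). The same lemma then becomes the Martin representation (Theorem~\ref{th:repr}). Section~\ref{sec:Fatou} contains the Relative Fatou Theorem (Theorem~\ref{th:Fatou}).

What we contribute is this arrangement; the individual devices are classical. Approximation of excessive functions by potentials is due to G.~Hunt, see \cite[Chapter II]{BG}. Representing measures were obtained as weak limits in \cite{Martin,KW}. Subtracting the largest possible multiple of one kernel function from another is familiar from the work on Lipschitz and uniform domains \cite{HW,Ancona,Aikawa}. For elliptic operators, the principle that comparable Green functions give isomorphic cones of positive solutions appears in \cite{Pinchover}. Relative Fatou theorems were deduced from kernel estimates and differentiation of measures in \cite{Wu,BD,MR}, and Lemma~\ref{lem:R} is a version of that argument.

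\section{Preparatory results}\label{sec:prep}

The three lemmas of this section are independent of each other. We write $\delta=\delta_D$. Constants may depend on $d,\alpha,b,D$ and $x_0$.

\subsection{Quotients of Green functions}

For $x\in\RR^d$, $y\in D\setminus\{x_0\}$ and $Q\in\partial D$ let
$$
K(x,y)=\frac{\tG_D(x,y)}{\tG_D(x_0,y)},
$$
$$
\lM(x,Q)=\liminf_{D\ni y\to Q}K(x,y),\qquad \uM(x,Q)=\limsup_{D\ni y\to Q}K(x,y).
$$
By construction, $\lM(x,\cdot)$ is lower and $\uM(x,\cdot)$ is upper semicontinuous on $\partial D$.

Estimate \eqref{eq:G} gives $\tG_D(x_0,y)\ge c\,\delta(y)^{\alpha/2}$ and $\tG_D(x,y)\le C\delta(y)^{\alpha/2}|x-y|^{\alpha/2-d}$. Hence
\begin{equation}\label{eq:K}
K(x,y)\le C|x-y|^{\alpha/2-d}.
\end{equation}
When $y\to Q$, the maximum in \eqref{eq:G} tends to $|x-Q|$. Since $|x_0-Q|\approx1$, we also get
\begin{equation}\label{eq:M}
\lM(x,Q)\approx\uM(x,Q)\approx\frac{\delta(x)^{\alpha/2}}{|x-Q|^d},\qquad x\in D,\ Q\in\partial D .
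\end{equation}

\begin{lem}\label{lem:compact}
If $D\ni y_n\to Q\in\partial D$, then a subsequence of $K(\cdot,y_n)$ converges pointwise to a function in $\HH$.
\end{lem}

\begin{proof}
By \eqref{eq:K} the functions $h_n=K(\cdot,y_n)$ are uniformly integrable on $D$. Passing to a subsequence, we may assume that $h_n\to g$ weakly in $L^1(D)$.

Take open sets $U\Subset V\Subset D$, with $U$ of class $\mathcal C^{1,1}$. Let $x\in U$ and $p=\tP_U(x,\cdot)$. For large $n$ we have $h_n(x)=\int_D p\,h_n$ by \eqref{eq:SM}. By \eqref{eq:K} there is a constant $A$ such that $h_n\le A$ on $V$ for large $n$, and so $0\le g\le A$ a.e.\ on $V$. For $N\ge\sup_{V^c}p$ and large $n$ it follows that
$$
\Big|h_n(x)-\int_D p\,g\Big|\le\Big|\int_D(p\wedge N)(h_n-g)\Big|+A\int_D(p-N)^+ .
$$
Letting $n\to\infty$ and then $N\to\infty$, we obtain $h_n(x)\to\tP_Ug(x)<\infty$.

Every compact subset of $D$ lies in such a set $U$. Thus $h_n$ converges everywhere to a finite function $h$, which vanishes on $D^c$. Uniform integrability gives $h=g$ a.e.\ on $D$, so $h=\tP_Uh$ for all $U$ as above. Given any open $W\Subset D$, choose $U\supset W$. By the strong Markov property, $\tP_Wh=\tP_W\tP_Uh=\tP_Uh=h$.
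\end{proof}

\subsection{A two-sided representation}

\begin{lem}\label{lem:sandwich}
For every $u\in\HH$ there is a measure $\nu$ on $\partial D$, of total mass $u(x_0)$, such that
\begin{equation}\label{eq:sandwich}
\int_{\partial D}\lM(x,\xi)\,\nu(d\xi)\le u(x)\le\int_{\partial D}\uM(x,\xi)\,\nu(d\xi),\qquad x\in D .
\end{equation}
\end{lem}

\begin{proof}
1. {\it The function $u$ is an increasing limit of potentials.}
Let $T_tf(x)=\EE^x[f(X_t);\,t<\tau_D]$. For open $U\Subset D$ and $x\in U$, the Markov property gives
$$
\EE^x[u(X_t);\,t<\tau_U]=\EE^x[u(X_{\tau_U});\,t<\tau_U].
$$
The right side is at most $u(x)$, and it tends to $u(x)$ as $t\downarrow0$. By quasi-left-continuity, $\tau_U\uparrow\tau_D$ a.s.\ along a sequence $U\uparrow D$. Hence $T_tu\le u$, and $T_tu\uparrow u$ as $t\downarrow0$. Put $u_n=u\wedge n$ and $f_n=n(u_n-T_{1/n}u_n)\ge0$. Since $\tG_Du_n=\int_0^\infty T_su_n\,ds$ is finite by \eqref{eq:G},
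$$
\tG_Df_n=n\int_0^{1/n}T_su_n\,ds=\int_0^1T_{s/n}u_n\,ds\ \uparrow\ u\qquad\text{as }n\to\infty .
$$

2. {\it The mass of $f_n$ escapes to the boundary.}
Let $x\in D$ and let $F\subset D$ be compact. Choose a $\mathcal C^{1,1}$ open set $U$ with $F\cup\{x\}\subset U\Subset D$. By \eqref{eq:G}, $\tG_D(x,\cdot)\le C\tG_U(x,\cdot)$ on $F$, where $C=C(x,F,U)$. By \eqref{eq:SM} and monotone convergence,
$$
\tG_Uf_n(x)=\tG_Df_n(x)-\tP_U\tG_Df_n(x)\longrightarrow u(x)-\tP_Uu(x)=0 .
$$
Therefore
\begin{equation}\label{eq:escape}
\lim_{n\to\infty}\int_F\tG_D(x,y)f_n(y)\,dy=0 .
\end{equation}

3. {\it Passage to the limit.}
The masses of the measures $\nu_n(dy)=\tG_D(x_0,y)f_n(y)\,dy$ increase to $u(x_0)$. Along a subsequence, $\nu_n$ converges weakly on $\overline D$ to a measure $\nu$ of mass $u(x_0)$. By \eqref{eq:escape} with $x=x_0$, we have $\nu(D)=0$.

Fix $x\in D$ and a compact neighbourhood $F\subset D$ of $\{x,x_0\}$. Let $\varphi=K(x,\cdot)$ on $D\setminus F$ and $\varphi=0$ on $F$. This function is bounded by \eqref{eq:K}, and $\int\varphi\,d\nu_n\to u(x)$ by Step 1 and \eqref{eq:escape}. Its lower and upper semicontinuous envelopes $\varphi_*$ and $\varphi^*$ on $\overline D$ coincide on $\partial D$ with $\lM(x,\cdot)$ and $\uM(x,\cdot)$. The portmanteau theorem yields
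$$
\int\varphi_*\,d\nu\le\lim_{n}\int\varphi\,d\nu_n\le\int\varphi^*\,d\nu,
$$
which is \eqref{eq:sandwich}.
\end{proof}

\subsection{A differentiation lemma}

Let $B(Q,r)$ denote the closed ball. We recall the Lebesgue--Besicovitch theorem \cite[Sections 1.6 and 1.7]{EG}. If $\mu,\nu$ are finite measures on $\RR^d$ and $d\mu=f\,d\nu+d\mu_s$ with $\mu_s\perp\nu$, then for $\nu$-a.e.\ $Q$,
\begin{equation}\label{eq:LB}
\lim_{r\to0}\frac1{\nu(B(Q,r))}\Big(\int_{B(Q,r)}|f-f(Q)|\,d\nu+\mu_s(B(Q,r))\Big)=0 .
\end{equation}
We say that $x\to Q\in\partial D$ \emph{non-tangentially} if $x\in D$ and $|x-Q|\le a\,\delta(x)$ for an arbitrary fixed $a\ge1$. In view of \eqref{eq:M}, for a finite measure $\nu$ on $\partial D$ we consider
$$
R\nu(x)=\int_{\partial D}|x-\xi|^{-d}\,\nu(d\xi),\qquad x\in\overline D .
$$
By Fatou's lemma, $R\nu:\overline D\to[0,\infty]$ is lower semicontinuous.

\begin{lem}\label{lem:R}
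Let $\nu$ and $\sigma$ be finite measures on $\partial D$.

(i) $R\nu(Q)=\infty$ for $\nu$-almost every $Q$.

(ii) If $R\nu(Q)=\infty$ and $\sigma(B(Q,r))/\nu(B(Q,r))\to0$ as $r\to0$, then $R\sigma(x)/R\nu(x)\to0$ as $x\to Q$ non-tangentially.
\end{lem}

\begin{proof}
(i) Apply \eqref{eq:LB} with $\mu$ equal to the Lebesgue measure on a bounded neighbourhood of $\overline D$. It shows that $r^d/\nu(B(Q,r))$ has a finite limit for $\nu$-a.e.\ $Q$. This fails wherever $R\nu(Q)<\infty$, because at such a point
$$
r^{-d}\nu(B(Q,r))\le\int_{B(Q,r)}|Q-\xi|^{-d}\,\nu(d\xi)\longrightarrow0 .
$$

(ii) Let $t=|x-Q|\le a\,\delta(x)$. For $\xi\in\partial D$ we have $t\le a|x-\xi|$, so
\begin{equation}\label{eq:cone}
|x-\xi|\le t+|Q-\xi|\le(2a+1)|x-\xi| .
\end{equation}
By Tonelli's theorem,
$$
\int\frac{\sigma(d\xi)}{(t+|Q-\xi|)^{d}}=d\int_0^\infty\frac{\sigma(B(Q,r))}{(t+r)^{d+1}}\,dr,
$$
and likewise for $\nu$. Given $\varepsilon>0$, choose $\eta>0$ such that $\sigma(B(Q,r))\le\varepsilon\nu(B(Q,r))$ for $r<\eta$. Splitting the last integral at $\eta$ and using \eqref{eq:cone}, we get
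$$
R\sigma(x)\le(2a+1)^d\big(\varepsilon R\nu(x)+\eta^{-d}\sigma(\partial D)\big).
$$
Since $R\nu(x)\to\infty$ as $x\to Q$, by lower semicontinuity, the assertion follows.
\end{proof}

\section{Martin kernel and Martin representation}\label{sec:Martin}

\subsection{Existence and properties of the $L$-Martin kernel}

\begin{thm}\label{th:kernel}
The limit \eqref{eq:defM} exists for all $x\in D$ and $Q\in\partial D$. It is continuous in $Q$, it belongs to $\HH$ as a function of $x$, and
\begin{equation}\label{eq:Mest}
\tM_D(x,Q)\approx\frac{\delta(x)^{\alpha/2}}{|x-Q|^d},\qquad x\in D,\ Q\in\partial D .
\end{equation}
\end{thm}

\begin{proof}
Fix $Q$, and let $g,h\in\HH$ be two limits provided by Lemma~\ref{lem:compact}. Both equal $1$ at $x_0$, and both lie between $\lM(\cdot,Q)$ and $\uM(\cdot,Q)$. Put $t=\inf_D g/h\in[0,1]$. Then $g-th\in\HH$, so Lemma~\ref{lem:sandwich} gives a measure $\nu$ of mass $1-t$ such that
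\begin{equation}\label{eq:diff}
\int_{\partial D}\lM(x,\xi)\,\nu(d\xi)\le g(x)-th(x)\le\uM(x,Q),\qquad x\in D .
\end{equation}
By \eqref{eq:M}, this implies $R\nu(x)\le C|x-Q|^{-d}$ on $D$. By lower semicontinuity, $R\nu$ is finite on $\partial D\setminus\{Q\}$. Lemma~\ref{lem:R}(i) now shows that $\nu$ is concentrated at $Q$. Thus \eqref{eq:diff} and \eqref{eq:M} give
$$
g-th\ge(1-t)\lM(\cdot,Q)\ge c\,(1-t)\,h\qquad\text{on }D,
$$
with $c>0$. By the definition of $t$ this forces $t=1$. Hence $g\ge h$, and by symmetry $g=h$.

For a given $x\in D$, apply Lemma~\ref{lem:compact} to two sequences along which $K(x,\cdot)$ tends to $\lM(x,Q)$ and to $\uM(x,Q)$. The resulting functions are equal, so $\lM(x,Q)=\uM(x,Q)$. Therefore the limit \eqref{eq:defM} exists, and it belongs to $\HH$ by Lemma~\ref{lem:compact}. It is both lower and upper semicontinuous in $Q$, and \eqref{eq:Mest} is \eqref{eq:M}.
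\end{proof}

\subsection{$L$-Martin representation}

\begin{thm}\label{th:repr}
The formula
\begin{equation}\label{eq:repr}
u(x)=\int_{\partial D}\tM_D(x,Q)\,\nu(dQ)
\end{equation}
defines a bijection between the finite measures $\nu$ on $\partial D$ and the non-negative singular $L$-harmonic functions $u$ on $D$.
\end{thm}

\begin{proof}
The kernel $\tM_D$ is Borel in $x$ and continuous in $Q$, hence jointly Borel. By Theorem~\ref{th:kernel} and Tonelli's theorem, the integral \eqref{eq:repr} is finite and belongs to $\HH$. Conversely, every $u\in\HH$ has this form by Lemma~\ref{lem:sandwich}, because $\lM=\uM=\tM_D$.

Suppose that two measures give the same $u$, and let $\sigma_+-\sigma_-$ be the Jordan decomposition of their difference. Then $\sigma_+$ and $\sigma_-$ have the same Martin integral, so $R\sigma_+\approx R\sigma_-$ on $D$ by \eqref{eq:Mest}. Assume that $\sigma_+\ne0$. Since $\sigma_-\perp\sigma_+$, formula \eqref{eq:LB} and Lemma~\ref{lem:R} show that $R\sigma_-/R\sigma_+\to0$ along the inner normal at $\sigma_+$-almost every point. This is a contradiction. Thus $\sigma_+=0$, and in the same way $\sigma_-=0$.
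\end{proof}

\section{Relative Fatou Theorem for $L$-harmonic functions}\label{sec:Fatou}

Let $u,v\in\HH$, and let $\mu,\nu$ be the measures which represent them in Theorem~\ref{th:repr}. Write the Lebesgue decomposition
$$
d\mu=f\,d\nu+d\mu_s,\qquad f\in L^1(\nu),\quad\mu_s\perp\nu .
$$

\begin{thm}[Relative Fatou Theorem]\label{th:Fatou}
At $\nu$-almost every $Q\in\partial D$, the quotient $u(x)/v(x)$ tends to $f(Q)$ as $x\to Q$ non-tangentially.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:R}(i), $\nu$-almost every $Q$ satisfies both \eqref{eq:LB} and $R\nu(Q)=\infty$. Fix such a point and put $d\sigma=|f-f(Q)|\,d\nu+d\mu_s$. By \eqref{eq:Mest},
$$
\Big|\frac{u(x)}{v(x)}-f(Q)\Big|
\le\frac{\int\tM_D(x,\xi)\,\sigma(d\xi)}{\int\tM_D(x,\xi)\,\nu(d\xi)}
\le C\,\frac{R\sigma(x)}{R\nu(x)},\qquad x\in D .
$$
Formula \eqref{eq:LB} says that $\sigma(B(Q,r))/\nu(B(Q,r))\to0$, so the right side tends to $0$ by Lemma~\ref{lem:R}(ii).
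\end{proof}

\begin{remark}
By \eqref{eq:Mest} and \eqref{eq:cone}, $v$ has non-tangential limit $0$ at every $Q$ with $R\nu(Q)<\infty$. This can happen on the support of $\nu$: take $\nu(d\xi)=|\xi-Q|^d\,S(d\xi)$, where $S$ is the surface measure. So the blow-up at every point of the support, stated in Lemma 20 of the arXiv version of \cite{GJL}, needs an exceptional set. The proof above uses only the almost everywhere statement of Lemma~\ref{lem:R}(i).
\end{remark}

\end{document}
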